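# A short proof of Kudryavtseva's theorem on special framed Morse functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudryavtseva proved that the inclusion of the special framed Morse functions on a closed oriented surface into the space of all normalized framed Morse functions is an equivariant homotopy equivalence. We give a short proof. Locally, we translate each cluster of saddle values so that it has a prescribed mean. A partition of unity then glues the local choices. The resulting deformation also leaves the framing form unchanged.

## 1. The theorem

Let $M$ be a closed connected oriented smooth surface, and fix $p,q,r$. Consider Morse functions $f$ on $M$ with $p$ local minima, all of value $-1$, with $q$ saddles, and with $r$ local maxima, all of value $1$.

Following [KP], a *framing* of $f$ is a closed 1-form $\alpha$ on the complement of the local extrema with two properties. First, $df\wedge\alpha>0$ away from the critical points. Second, near each critical point there are coordinates $u,v$ in which either

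$$f=u^2-v^2+\mathrm{const},\qquad \alpha=d(2uv),$$

or, for a constant $\varkappa\ne0$,

$$f=\varkappa(u^2+v^2)+\mathrm{const},\qquad \alpha=\varkappa\,\frac{u\,dv-v\,du}{u^2+v^2}.$$

Let $\mathbb F^1$ be the space of these pairs $(f,\alpha)$ with the $C^\infty$-topology [KP, §4]. Functions are compared on $M$, and forms are compared away from the extrema. A diffeomorphism $\psi$ of $M$ acts by $(f,\alpha)\mapsto(f\circ\psi,\pm\psi^*\alpha)$, with the minus sign when $\psi$ reverses orientation.

A *saddle connection* is an integral curve of $\ker\alpha$ in the complement of the critical set that tends to a saddle at both ends. The function $f$ is strictly monotone along it, so its ends are distinct.

Put
$$w_i=-1+\frac{2i}{q+1}\qquad(1\le i\le q).$$
Let $P\subset\mathbb R^q$ be the convex hull of all permutations of $w=(w_1,\dots,w_q)$. This is the permutohedron denoted by $\frac2{q+1}\mathcal P^{q-1}$ in [K1]. We use its classical description ([R]; see [P, Propositions 2.5 and 2.6], with signs reversed). A point $c$ lies in $P$ if and only if
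$$\sum_{i\in I}c_i\ \ge\ w_1+\dots+w_{|I|}\qquad\text{for all } I\subset\{1,\dots,q\},\tag{1}$$
with equality for $I=\{1,\dots,q\}$. The faces of $P$ correspond to ordered partitions $(J_1,\dots,J_s)$ of $\{1,\dots,q\}$ into nonempty blocks. The face of a partition is given by equality in (1) for all the sets $I=J_1\cup\dots\cup J_l$.

**Definition** [K1]. Number the saddles $y_1,\dots,y_q$ of $f$ in any order. The pair $(f,\alpha)$ is *special* if $q=0$ or if both of the following hold.

1. The vector $c=(f(y_1),\dots,f(y_q))$ lies in $P$.
2. Let $J$ be the partition of the open face of $P$ containing $c$. Then no saddle connection joins two saddles in the same block of $J$.

Let $\mathbb F^0\subset\mathbb F^1$ be the subspace of special pairs.

**Theorem.** *There is a $\mathrm{Diff}(M)$-equivariant homotopy $H_t\colon\mathbb F^1\to\mathbb F^1$, $0\le t\le1$, such that*
$$H_0=\mathrm{id},\qquad H_1(\mathbb F^1)\subset\mathbb F^0,\qquad H_t(\mathbb F^0)\subset\mathbb F^0\ \text{ for all }t.$$
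*It has the form $H_t(f,\alpha)=(f_t,\alpha)$, where $f_t$ has the same critical points as $f$, and $f_t-f$ is constant near each of them.*

*In particular, the inclusion $\mathbb F^0\hookrightarrow\mathbb F^1$ is a homotopy equivalence. The homotopy inverse and both homotopies are $\mathrm{Diff}(M)$-equivariant and preserve the critical set.*

### Previous work and what is new

The second paragraph of the theorem is the main result of Kudryavtseva's paper [K1, Theorem 1]. Hers is the only proof I know of. The later papers [K3, K4] treat more general singularities but do not reprove this result.

The proof in [K1] projects the vector of saddle values to the nearest point of a shrunken permutohedron and analyses this projection with the Kuhn–Tucker theorem. It then builds a diffeomorphism of intervals by a formula that depends on a face, and checks continuity as the face changes. Finally it inverts this diffeomorphism and rescales both $f$ and $\alpha$. A further property of the projection is needed to show that the homotopy preserves $\mathbb F^0$.

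We keep three ideas from [K1]: reparametrizing the values of $f$, using a linear homotopy, and bounding saddle connections by means of the metric $df^2+\alpha^2$. Two things are new.

* **The construction.** The properties required of the reparametrization can be stated as convex conditions, so it suffices to meet them locally. Lemma 2 does this in a few lines. It replaces the projection, the Kuhn–Tucker analysis, the matching across faces, the inversion and the rescaling. A single condition in that lemma gives both $H_1(\mathbb F^1)\subset\mathbb F^0$ and $H_t(\mathbb F^0)\subset\mathbb F^0$.
* **A stronger conclusion.** The form $\alpha$ stays fixed, whereas [K1] multiplies it by a factor depending on $(f,\alpha)$. So the equivalence restricts to every fibre of $(f,\alpha)\mapsto\alpha$.

No lemma of [K1] is used. In particular, we prove the routine continuity statement in Lemma 3, which the arXiv text of [K1] uses without proof.

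## 2. Cuts

For $q=0$ take $H_t=\mathrm{id}$. From now on let $q\ge1$, and number the saddles so that the values $c_i=f(y_i)$ are nondecreasing. The vector $c=c(f)$ does not depend on how ties are broken. It is continuous in $f$, is invariant under $\mathrm{Diff}(M)$, and lies in
$$\Delta=\{c\in\mathbb R^q:\ -1<c_1\le\dots\le c_q<1\}.$$

Put $S_k(c)=\sum_{i\le k}(c_i-w_i)$ for $0\le k\le q$. By (1), a point $c\in\Delta$ lies in $P$ if and only if all $S_k(c)\ge0$ and $S_q(c)=0$.

For $c\in\Delta\cap P$, call $k\in\{1,\dots,q-1\}$ a *cut* of $c$ if $S_k(c)=0$. At a cut,
$$c_{k+1}-c_k=\frac2{q+1}+S_{k+1}(c)+S_{k-1}(c)\ \ge\ \frac2{q+1}.\tag{2}$$

**Lemma 1.** *The pair $(f,\alpha)$ is special if and only if $c=c(f)\in P$ and, for each saddle connection joining $y_i$ and $y_j$ with $i<j$, there is a cut $k$ of $c$ with $i\le k<j$.*

*Proof.* Let $c\in P$, and suppose that equality holds in (1) for a set $I$ of size $k$, where $0<k<q$. The first $k$ coordinates have the least sum among all sets of $k$ coordinates, so $k$ is a cut. By (2), no other set attains this least sum, so $I=\{1,\dots,k\}$. Hence the partition of the open face containing $c$ is obtained by dividing the list $1,\dots,q$ after each cut. ∎

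## 3. The reparametrization

For a function $h$, write $h(c)=(h(c_1),\dots,h(c_q))$.

**Lemma 2.** *There is a continuous map $\Delta\times(0,\infty)\to C^\infty[-1,1]$, $(c,\varepsilon)\mapsto h_{c,\varepsilon}$, such that $h=h_{c,\varepsilon}$ satisfies:*

**(a)** *$h(\pm1)=\pm1$, $h'>0$, and $h'=1$ near each of $-1,c_1,\dots,c_q,1$;*

**(b)** *$h(c)\in P$, and $S_k(h(c))=0$ whenever $c_{k+1}-c_k\ge\varepsilon$.*

*Proof.* For fixed $(c,\varepsilon)$, the functions satisfying (a) and (b) form a convex set. Local continuous choices can therefore be glued by a locally finite partition of unity on $\Delta\times(0,\infty)$. So it suffices to construct the map near a given point $(a,\varepsilon_0)$.

Divide $\{1,\dots,q\}$ into the maximal intervals $B$ on which $a_i$ is constant, and call them *clusters*. Write $a_B,c_B,w_B$ for the means of the coordinates of $a,c,w$ over $B$. Both $(a_B)$ and $(w_B)$ are strictly increasing sequences in $(-1,1)$. Hence there is a smooth function $g$ with $g'>0$ that equals the identity near $\pm1$ and equals $z\mapsto z-a_B+w_B$ near each $a_B$.

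Choose smooth functions $\varphi_B$ with disjoint supports in $(-1,1)$ such that $\varphi_B=1$ near $a_B$. Set
$$g_c=g+\sum_B(a_B-c_B)\,\varphi_B .$$
This depends continuously on $c$, and it equals $z\mapsto z-c_B+w_B$ on a fixed neighbourhood of $a_B$. So, for $c$ near $a$, it satisfies (a) and
$$g_c(c_i)=c_i-c_B+w_B\qquad(i\in B).$$
Summing over clusters gives $S_k(g_c(c))=0$ whenever $k$ is the last element of a cluster, including $k=q$.

If $k\in B$ is not the last element of its cluster, then at $(c,\varepsilon)=(a,\varepsilon_0)$ we have
$$S_k(g_c(c))=\sum_{i\in B,\ i\le k}(w_B-w_i)>0,\qquad c_{k+1}-c_k=0<\varepsilon .$$
The first inequality holds because $w_i$ is strictly increasing. Both strict inequalities persist near $(a,\varepsilon_0)$, so $g_c$ satisfies (b) there. ∎

## 4. A lower bound for saddle connections

**Lemma 3.** *There is a continuous $\mathrm{Diff}(M)$-invariant function $\delta\colon\mathbb F^1\to(0,1]$ such that $|c_j-c_i|\ge\delta(f,\alpha)$ whenever a saddle connection joins $y_i$ and $y_j$.*

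*Proof.* We use the function of [K1], up to a constant factor. For $x=(f,\alpha)$, let $L_x$ denote length with respect to $|\cdot|_x=\sqrt{df^2+\alpha^2}$. Put
$$m(x)=1-\max_i|c_i|,\qquad \delta(x)=\min\Big\{m(x),\ \inf_\gamma L_x(\gamma)\Big\}.$$
Here $\gamma$ runs over piecewise smooth paths that join distinct saddles and avoid the extrema, and $\inf\varnothing=\infty$. This function is invariant. The closure of a saddle connection from $y_i$ to $y_j$ is such a path and has length $|c_j-c_i|$. It remains to prove positivity and continuity.

Fix $x_0=(f_0,\alpha_0)$ and $\eta>0$. The compact set $K=\{|f_0|\le1-m(x_0)/3\}$ avoids the extrema of $f_0$ and contains its saddles in its interior. Choose disjoint closed coordinate discs $D_1,\dots,D_q\subset K$ centred at the saddles, so small that straight segments in them have $L_{x_0}$-length less than $\eta/2$. On the compact set $K'=K\setminus\bigcup_i\operatorname{int}D_i$, the form $df_0^2+\alpha_0^2$ is positive definite. Hence all $x=(f,\alpha)$ and $x'$ in a small neighbourhood of $x_0$ satisfy:

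* $\{|f|\le1-m(x)/2\}\subset K\subset\{|f|<1\}$ and $m(x')\le m(x)+\eta$;
* each $D_i$ contains exactly one saddle of $f$, and straight segments in $D_i$ have $L_x$-length less than $\eta$;
* $|\cdot|_{x'}\le(1+\eta)|\cdot|_x$ on $K'$.

Let $\gamma$ join distinct saddles of $x$, with $L_x(\gamma)<m(x)\le1$. Each point of $\gamma$ is within length $m(x)/2$ of an end, and $|df|\le|\cdot|_x$. So $\gamma$ lies in $K$, and it has a subpath in $K'$ joining two different discs.

For $x=x_0$, the lengths of such subpaths are bounded away from zero, since on $K'$ the norm $|\cdot|_{x_0}$ dominates a Riemannian metric of $M$. Thus $\delta(x_0)>0$.

For general $x$, extend the subpath by two segments to the saddles of $x'$ in those discs. This gives
$$\delta(x')\le(1+\eta)L_x(\gamma)+2\eta\le L_x(\gamma)+3\eta .$$
Also $\delta(x')\le m(x)+\eta$. Hence $\delta(x')\le\delta(x)+3\eta$, and exchanging $x$ and $x'$ proves continuity at $x_0$. ∎

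## 5. Proof of the theorem

Given $(f,\alpha)\in\mathbb F^1$, put $c=c(f)$, $\varepsilon=\delta(f,\alpha)/q$ and $h=h_{c,\varepsilon}$. Define
$$H_t(f,\alpha)=(f_t,\alpha),\qquad f_t=(1-t)f+t\,h\circ f .$$

**$H$ is an equivariant homotopy in $\mathbb F^1$.** We have $f_t=h_t\circ f$, where $h_t=(1-t)\,\mathrm{id}+th$ satisfies (a). So $f_t$ has the same critical points and extreme values as $f$, and it differs from $f$ by a constant near each critical point. Also $df_t\wedge\alpha=h_t'(f)\,df\wedge\alpha$. Thus $(f_t,\alpha)\in\mathbb F^1$, with the same canonical coordinates.

Continuity follows from Lemmas 2 and 3 and the continuity of composition in the $C^\infty$-topology. Equivariance holds because $c$ and $\varepsilon$ are invariant. Clearly $H_0=\mathrm{id}$.

The saddle connections and the order of the saddle values do not change with $t$, and
$$c(f_t)=(1-t)\,c+t\,h(c).\tag{3}$$

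**$H_1$ maps into $\mathbb F^0$.** By (b), $c(f_1)=h(c)\in P$. Suppose that a saddle connection joins $y_i$ and $y_j$, with $i<j$. Then $c_j-c_i\ge q\varepsilon$ by Lemma 3, so $c_{k+1}-c_k\ge\varepsilon$ for some $k$ with $i\le k<j$. By (b), this $k$ is a cut of $h(c)$. Lemma 1 shows that $(f_1,\alpha)$ is special.

**$H_t$ preserves $\mathbb F^0$.** Let $(f,\alpha)$ be special. Both $c$ and $h(c)$ lie in $P$, so $c(f_t)\in P$ by (3). If $k$ is a cut of $c$, then (2) gives
$$c_{k+1}-c_k\ge\frac2{q+1}\ge\frac1q\ge\varepsilon,$$
so $k$ is a cut of $h(c)$ by (b). Since $S_k$ is affine, $k$ is also a cut of $c(f_t)$. Every cut therefore survives, and $(f_t,\alpha)$ is special by Lemma 1.

Hence $H_1\colon\mathbb F^1\to\mathbb F^0$ is a homotopy inverse of the inclusion. The two required homotopies are $H$ and its restriction to $\mathbb F^0$. ∎

**Remark (labels and quotients).** The critical points never move, so the proof applies unchanged when some of them are labelled. By equivariance, $\mathbb F^0/G\hookrightarrow\mathbb F^1/G$ is a homotopy equivalence for every subgroup $G\subset\mathrm{Diff}(M)$. These are the forms in which [K1, §4] combines the theorem with results of [KP], [K2] and others to describe the homotopy type of spaces of Morse functions. That application uses only the statement of the theorem, and we do not repeat it here.
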